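\documentclass[11pt]{amsbook}
\usepackage{amsfonts, amsthm, amssymb, amsmath, enumerate, relsize}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Solid}{Solid}
\newcommand{\intHom}{\underline{\Hom}}
\newcommand{\solid}{{\mathsmaller{\square}}}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{observation}[theorem]{Observation}

\title{Solid Abelian Groups by Telescoping}
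\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\chapter*{Solid Abelian Groups by Telescoping}

\section*{Preface}

These notes give a short proof of the structure theorem for solid abelian groups of Clausen and Scholze, \cite[Theorem 5.8]{Condensed}. This is the central result of \cite{Condensed}: Lectures III to VI there lead up to it, and Lectures VII to XI are built on it. We prove the whole statement, for arbitrary profinite sets and unbounded complexes.\\

The prerequisites are the definition and formal properties of condensed abelian groups, and general homological algebra. The ideas taken from earlier work, in particular from \cite{AnalyticStacks}, \cite{RodriguezCamargo}, are listed in Remark~\ref{rem:earlier}.

\newpage

\section{Lecture I: Solid groups and additive functors}

We are concerned with the following question.

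\begin{question} Can the theory of solid abelian groups be set up using only profinite sets and integer-valued functions on them?
\end{question}

We first fix the setting. A condensed abelian group is a sheaf of abelian groups on profinite sets, for the topology of finite jointly surjective families, with the size convention of \cite[Appendix to Lecture II]{Condensed}. It is determined by its values on extremally disconnected sets, and on these, limits and colimits are computed pointwise. Hence the $\Z[S]$ with $S$ extremally disconnected are compact projective generators of $\Cond(\Ab)$. For any profinite $T$, the group $\Z[T]$ is the sheafification of $S\mapsto \Z[T(S)]$. It is flat, and $\Z[S]\otimes\Z[T]=\Z[S\times T]$. We also use the adjunction between $\otimes^L$ and $R\intHom$.

Let $C(S)$ be the group of locally constant functions $S\to\Z$, so that $C(S\times T)=C(S)\otimes C(T)$. For an abelian group $V$, put $V^\vee=\intHom(V,\Z)$; its sections are $V^\vee(S)=\Hom(V,C(S))$. If $S$ is the cofiltered limit of the finite sets $S_j$, put
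\[
\Z[S]^\solid=\varprojlim_j \Z[S_j]=C(S)^\vee\ .
\]
The canonical map $\Z[S]\to\Z[S]^\solid$ corresponds to the identity of $C(S)$.

\begin{definition}[{\cite[Definition 5.1]{Condensed}}] A condensed abelian group $M$, resp.~a complex $K\in D(\Cond(\Ab))$, is \emph{solid} if
\[
\Hom(\Z[S]^\solid,M)\to \Hom(\Z[S],M)\ ,\quad\text{resp.}\quad R\Hom(\Z[S]^\solid,K)\to R\Hom(\Z[S],K)\ ,
\]
is an isomorphism for every profinite set $S$.
\end{definition}

\begin{theorem}[Clausen--Scholze]\label{thm:main}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] The solid groups form an abelian subcategory $\Solid$ of $\Cond(\Ab)$, closed under limits, colimits and extensions. The products $\prod_I\Z$, for all sets $I$, are compact and projective in $\Solid$ and generate it. The inclusion has a left adjoint $M\mapsto M^\solid$, and this is the only colimit-preserving functor that extends $\Z[S]\mapsto\Z[S]^\solid$.
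\item[{\rm (ii)}] The functor $\iota: D(\Solid)\to D(\Cond(\Ab))$ is fully faithful. For $K\in D(\Cond(\Ab))$, the following are equivalent: $K$ lies in the essential image of $\iota$; $K$ is solid; every $H^i(K)$ is solid. The left derived functor $K\mapsto K^{L\solid}$ of $M\mapsto M^\solid$ is left adjoint to $\iota$.
\end{enumerate}
\end{theorem}

\noindent There are two difficulties.\\

{\bf Problems.}\begin{enumerate}
\item[{\rm (i)}] One has to compute $\Ext$-groups out of $\prod_I\Z$. In \cite{Condensed}, this is done by passing to $\prod_I\mathbb R/\Z$. That requires the Breen--Deligne resolution, and thus the homology of Eilenberg--MacLane spaces, as well as the integral and real cohomology of compact Hausdorff spaces.
\item[{\rm (ii)}] The computation is needed with coefficients in kernels and cokernels of maps between sums of products of copies of $\Z$. In \cite[Lecture VI]{Condensed}, this takes a further argument, using pseudocoherence and a uniform cohomological bound for unbounded complexes.
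\end{enumerate}

We treat both at once, by working with a class of coefficients for which passage to cokernels is formal.

\begin{definition}\label{def:linear} A condensed abelian group $M$ is \emph{linear} if there are an additive functor $F$ from free abelian groups to abelian groups and isomorphisms
\[
M(S)\cong F(C(S))\ ,
\]
natural in the extremally disconnected set $S$. We then write $M=M_F$.\footnote{The only functors we need are built from the functors $\Hom(V,-)$ by direct sums, cokernels and precomposition with $-\otimes C(T)$. Each is specified by a set of data, so no problem of size arises.}
\end{definition}

The definition makes sense by the following classical theorem, which is proved in the appendix to this lecture.

\begin{theorem}[N\"obeling, \cite{Noebeling}]\label{thm:free} The group $C(S)$ is free for every profinite set $S$.
\end{theorem}

\begin{examples}\label{ex:linear}\leavevmode
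\begin{enumerate}
\item[{\rm (i)}] If $V=\bigoplus_I\Z$, then $V^\vee=\prod_I\Z$ is linear, with $F=\Hom(V,-)$. This includes all $\Z[S]^\solid$.
\item[{\rm (ii)}] A direct sum of groups $M_{F_j}$ is linear, with $F=\bigoplus_j F_j$.
\item[{\rm (iii)}] A natural transformation $F_1\to F_0$ induces a map $M_{F_1}\to M_{F_0}$. Its cokernel is linear, with $F=\mathrm{coker}(F_1\to F_0)$.
\end{enumerate}
\end{examples}

\begin{proposition}\label{prop:acyclic} Let $M=M_F$ be linear. For all profinite sets $S$, one has $M(S)=F(C(S))$ naturally in $S$, and $\Ext^n(\Z[S],M)=0$ for $n>0$.
\end{proposition}

\begin{proof} Let $S_0\to S$ be a surjection of profinite sets, with \v{C}ech nerve $S_\bullet$. The complex
\[
0\to C(S)\to C(S_0)\to C(S_1)\to\ldots
\]
is exact, because $S_0\to S$ is a cofiltered limit of surjections of finite sets, and these have sections. Its terms are free, hence so are its groups of cocycles. The complex is therefore contractible, and it stays exact after applying $F$. As $F(C(-))$ also turns finite disjoint unions into products, it is a sheaf, and so it agrees with $M$ on all profinite sets.

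For the vanishing we use induction on $n>0$, for all $S$ at once. Choose $S_0$ extremally disconnected. The resolution $\Z[S_\bullet]$ of $\Z[S]$ gives a spectral sequence
\[
E_1^{pq}=\Ext^q(\Z[S_p],M)\Rightarrow \Ext^{p+q}(\Z[S],M)\ .
\]
Here $E_1^{0,n}=0$ as $\Z[S_0]$ is projective, $E_1^{pq}=0$ for $0<q<n$ by induction, and $E_2^{n,0}=0$ by the first paragraph.
\end{proof}

Applying the proposition to products $S\times T$, we see that for any profinite $T$ the complex $R\intHom(\Z[T],M)$ is a single group $M^T$ in degree $0$, with
\begin{equation}\label{eq:MT}
M^T(S)=F(C(S)\otimes C(T))\ .
\end{equation}
Thus every group homomorphism $C(T)\to C(T')$ induces a map $M^T\to M^{T'}$, whether or not it comes from a map $T'\to T$. This will let us transport identities between integer-valued functions to $\Ext$-groups of any degree.

\begin{remark}\label{rem:earlier} The closest earlier argument is the one given by Clausen--Scholze for \emph{light} condensed abelian groups, \cite{AnalyticStacks}, written up by Rodr\'iguez Camargo, \cite[Section 3]{RodriguezCamargo}. There solidity is defined by the summability of null sequences, and Problem (ii) disappears because $\Z[\mathbb N\cup\{\infty\}]$ is internally projective. That argument concerns metrizable profinite sets and countable products. It does not give Theorem~\ref{thm:main}, as $\Z[\mathbb N\cup\{\infty\}]$ is not projective in $\Cond(\Ab)$.

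From the light proof we take the chain $P\subset B\subset\prod_I\Z$ of the next lecture, and the idea of removing its quotients by telescoping. Observation~\ref{obs:BP} is a version for arbitrary $I$ of their argument with tails of sequences. Observation~\ref{obs:GB} replaces two of their steps, namely that $(\prod_{\mathbb N}\Z)/B$ is a real vector space and that $\mathbb R$ has zero solidification. We need no internal projectivity, and no comparison of $\Z[S]$ with $P$.

It is also known that solid groups can be described as additive functors on free abelian groups. This follows from Theorem~\ref{thm:main}; see the introduction of Le Stum, \cite{LeStum}, who refers to Kedlaya, \cite{Kedlaya}, for a development of this viewpoint. What we add is its use, through Proposition~\ref{prop:acyclic} and Lemma~\ref{lem:telescope}, to compute the $\Ext$-groups in $\Cond(\Ab)$ and so to prove the theorem.
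\end{remark}

\newpage

\section*{Appendix to Lecture I: N\"obeling's theorem}

The following is Bergman's induction, cf.~\cite[Theorem 97.2]{Fuchs}, \cite[Theorem 5.4]{Condensed}, without the construction of an explicit basis.

\begin{proof}[Proof of Theorem~\ref{thm:free}] Every profinite set is a closed subset of $\{0,1\}^\lambda$ for some ordinal $\lambda$. By compactness, a locally constant function on such a subset depends on finitely many coordinates, and so extends to $\{0,1\}^\lambda$. We show by induction on $\lambda$ that $C(S)$ is free for all closed $S\subset\{0,1\}^\lambda$.

For $\alpha\leq\lambda$, let $S_\alpha$ be the image of $S$ in $\{0,1\}^\alpha$. The groups $C(S_\alpha)$ form an increasing chain that starts with $0$ or $\Z$ and ends with $C(S)$. At a limit ordinal, the group is the union of the earlier ones. For $\alpha<\lambda$, let $Z_\alpha\subset\{0,1\}^\alpha$ be the closed set of those $s$ for which both $(s,0)$ and $(s,1)$ lie in $S_{\alpha+1}$. The map $f\mapsto f(-,1)-f(-,0)$ gives an exact sequence
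\[
0\to C(S_\alpha)\to C(S_{\alpha+1})\to C(Z_\alpha)\to 0\ .
\]
Indeed, its kernel consists of the functions that are constant on the fibres of the quotient map $S_{\alpha+1}\to S_\alpha$. If $g\in C(Z_\alpha)$ is extended to $\{0,1\}^\alpha$, then $(s,\epsilon)\mapsto\epsilon g(s)$ is a preimage of $g$. By induction each $C(Z_\alpha)$ is free. Choosing splittings, we get
\[
C(S)\cong C(S_0)\oplus\bigoplus_{\alpha<\lambda}C(Z_\alpha)\ .\qedhere
\]
\end{proof}

\newpage

\section{Lecture II: Two telescoping sums}

This lecture contains the one computation that we need. Let $M=M_F$ be linear and let $V$ be a free abelian group. By the Yoneda lemma, an element $\xi\in F(V)$ is the same as a natural transformation $\Hom(V,-)\to F$. It induces the map $V^\vee\to M$ that sends a section $g: V\to C(S)$ to $F(g)(\xi)$.

\begin{theorem}\label{thm:key} The map $F(V)\to\Hom(V^\vee,M)$ is bijective, and $\Ext^i(V^\vee,M)=0$ for $i>0$.
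\end{theorem}

We start with a vanishing criterion. We view a map $\phi:\Z[T]\otimes X\to X$ as a family of endomorphisms of $X$ parametrized by $T$. For a map $u:T'\to T$, for example a point, we write $\phi_u:\Z[T']\otimes X\to X$ for the pullback of the family.

\begin{lemma}\label{lem:telescope} Let $X$ be a condensed abelian group, let $T$ be a profinite set with points $a$, $b$, and let $\phi:\Z[T]\otimes X\to X$ satisfy $\phi_a=\mathrm{id}$ and $\phi_b=0$. Assume that there are maps of profinite sets $u,v:T'\to T$, an integer $n$, and a homomorphism $\mu:C(T')\to\Z$, such that
\begin{enumerate}
\item[{\rm (i)}] $\phi_u=n\phi_v$;
\item[{\rm (ii)}] $\mu(f\circ u-n\,f\circ v)=f(a)-f(b)$ for all $f\in C(T)$.
\end{enumerate}
Then $R\Hom(X,M)=0$ for every linear $M$.
\end{lemma}

\begin{proof} Fix a degree $i$. For profinite $Y$, put
\[
E(Y)=\Ext^i(\Z[Y]\otimes X,M)=\Ext^i(X,M^Y)\ .
\]
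By \eqref{eq:MT}, $\mu$ induces a map $\mu_\ast: M^{T'}\to M$. As $F$ is additive, (ii) gives
\[
a^\ast-b^\ast=\mu_\ast\circ(u^\ast-nv^\ast)
\]
as maps $M^T\to M$, and hence as maps $E(T)\to E(\ast)$. Given $c\in\Ext^i(X,M)$, evaluate both sides on $\phi^\ast c\in E(T)$. The left side gives $(\phi_a-\phi_b)^\ast c=c$. The right side gives $\mu_\ast(\phi_u-n\phi_v)^\ast c=0$.
\end{proof}

Now fix a set $I$, and let $\overline I=I\cup\{\infty\}$ be its one-point compactification. A map to $\overline I$ is continuous precisely when its fibre over each $i\in I$ is open and closed. Put
\[
G=\prod_I\Z\ ,\qquad B=\bigcup_{m\geq 0}\{-m,\ldots,m\}^I\ ,\qquad P=\Z[\overline I]/\Z[\{\infty\}]\ .
\]
Then $G$ is a condensed ring, and $B$ is the subring whose sections over $S$ are the uniformly bounded families in $G(S)=C(S)^I$. Let $e_i\in G$ be the $i$-th unit vector, and put $e_\infty=0$. The map $e:\overline I\to\{0,1\}^I$ is continuous, so it induces a map $P\to B$.

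\begin{observation}\label{obs:ideal} The map $P\to B$ is injective, and its image is an ideal.

Indeed, a section of $P$ is locally of the form $p=\sum_{j=1}^r n_j[g_j]$ with continuous $g_j:S\to\overline I$. Let $g_0$ be the constant map $\infty$, and for $s\in S$ consider the closed set
\[
Z_s=\bigcap_{j,k:\ g_j(s)=g_k(s)}\{g_j=g_k\}\subset S\qquad (0\leq j,k\leq r)\ .
\]
There are finitely many such sets, and they cover $S$. Suppose that $p$ maps to zero in $B$. Then $\sum_{j:\, g_j(s)=i}n_j=0$ for all $s\in S$ and $i\in I$, so the terms of $p$ cancel on each $Z_s$. Hence $p=0$.

Next, let $x\in B(S)$ and let $g:S\to\overline I$ be continuous. For $m\in\Z$, let $h_m:S\to\overline I$ be the continuous map whose fibre over $i\in I$ is $g^{-1}(i)\cap x_i^{-1}(m)$. Then $x\cdot e_g=\sum_m m\,e_{h_m}$, and the sum is finite as $x$ is bounded. So $BP\subset P$.
\end{observation}

\begin{observation}\label{obs:BP} For linear $M$, one has $R\Hom(B/P,M)=0$.

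We apply Lemma~\ref{lem:telescope}, switching off one coordinate at a time. Let $T=\{0,1\}^I\subset B$ act on the ring $B/P$ by multiplication, and let $a=1$, $b=0$. Take
\[
T'=T\times\overline I\ ,\qquad u(t,i)=t\ ,\qquad v(t,i)=t(1-e_i)\ ,\qquad n=1\ .
\]
The section $u-v:(t,i)\mapsto te_i$ of $B$ lies in the ideal $P$, which gives (i).

For (ii), choose a total order on $I$, and let $1_{\leq i},1_{<i}\in T$ be the indicator functions of the initial segments. Put
\[
\mu(g)=\sum_{i\in I}\big(g(1_{\leq i},i)-g(1_{\leq i},\infty)\big)\ .
\]
The sum is finite, since any $g\in C(T)\otimes C(\overline I)$ satisfies $g(-,i)=g(-,\infty)$ for all but finitely many $i$. For $f\in C(T)$ we get
\[
\mu(f\circ u-f\circ v)=\sum_{i\in I}\big(f(1_{\leq i})-f(1_{<i})\big)=f(1)-f(0)\ .
\]
To see the last equality, let $f$ depend only on the coordinates $i_1<\ldots<i_r$. Then only these indices contribute, and $f(1_{<i_1})=f(0)$, $f(1_{\leq i_k})=f(1_{<i_{k+1}})$, $f(1_{\leq i_r})=f(1)$.
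\end{observation}

\begin{observation}\label{obs:GB} For linear $M$, one has $R\Hom(G/B,M)=0$.

This time we halve repeatedly. For $x\in\Z$ and $k\in\mathbb N$, let $q_k(x)$ be $x/2^k$ rounded towards zero, and let $q_\infty(x)=0$. As $q_k(x)=0$ once $2^k>|x|$, the map $q:\overline{\mathbb N}\times\Z\to\Z$ is continuous. It satisfies
\[
|q_k(x+y)-q_k(x)-q_k(y)|\leq 2\ ,\qquad |q_k(x)|\leq|x|\ ,\qquad |q_k(x)-2q_{k+1}(x)|\leq 1\ .
\]
Applying $q$ in each coordinate gives a map $\overline{\mathbb N}\times G\to G\to G/B$. It is additive in the second variable by the first inequality, and it kills $B$ by the second. So it defines a map $\phi:\Z[\overline{\mathbb N}]\otimes G/B\to G/B$, with $\phi_0=\mathrm{id}$ and $\phi_\infty=0$. In Lemma~\ref{lem:telescope}, take $a=0$, $b=\infty$ and
\[
T=T'=\overline{\mathbb N}\ ,\qquad u(k)=k\ ,\qquad v(k)=k+1\ ,\qquad n=2\ .
\]
The third inequality gives (i). For (ii), put $\mu(g)=\sum_{k\geq 0}2^k(g(k)-g(\infty))$, which is a finite sum. If $f\in C(\overline{\mathbb N})$ and $f_0=f-f(\infty)$, then
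\[
\mu(f\circ u-2f\circ v)=\sum_{k\geq 0}\big(2^kf_0(k)-2^{k+1}f_0(k+1)\big)=f(0)-f(\infty)\ .
\]
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:key}] Write $V=\bigoplus_I\Z$, so that $V^\vee=G$. By the three observations, restriction is an isomorphism
\[
R\Hom(G,M)\cong R\Hom(P,M)\ .
\]
The section $e\in G(\overline I)=\Hom(V,C(\overline I))$ identifies $V$ with the kernel of the split surjection $C(\overline I)\to\Z$ given by evaluation at $\infty$. Proposition~\ref{prop:acyclic} therefore shows that $R\Hom(P,M)$ is the summand $F(V)$ of $F(C(\overline I))$, placed in degree $0$. The map $G\to M$ attached to $\xi\in F(V)$ sends $e$ to $F(e)(\xi)$, so the composite $F(V)\to\Hom(G,M)\cong\Hom(P,M)=F(V)$ is the identity.
\end{proof}

\begin{corollary}\label{cor:linearsolid} If $M$ is linear, then $M[0]$ is a solid complex. In particular, $M$ is solid.
\end{corollary}

\begin{proof} Let $S$ be profinite and take $V=C(S)$. By Theorem~\ref{thm:key} and Proposition~\ref{prop:acyclic}, both $R\Hom(\Z[S]^\solid,M)$ and $R\Hom(\Z[S],M)$ are $F(C(S))$ in degree $0$. The map between them is $F$ applied to the identity of $C(S)$.
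\end{proof}

\newpage

\section{Lecture III: The structure theorem}

It remains to deduce Theorem~\ref{thm:main}. This is formal, and partly parallel to \cite[Lemma 5.9]{Condensed}.

\begin{proposition}\label{prop:solidlinear} For a condensed abelian group $M$, the following are equivalent: $M$ is linear; $M[0]$ is a solid complex; $M$ is solid.
\end{proposition}

\begin{proof} By Corollary~\ref{cor:linearsolid}, we only have to show that a solid $M$ is linear. A surjection $\bigoplus_j\Z[S_j]\to M$ extends to a surjection from $M_0=\bigoplus_j\Z[S_j]^\solid$. The group $M_0$ is linear, hence solid. It is immediate from the definition that solid groups are closed under limits, so the kernel of $M_0\to M$ is solid too. Repeating the construction gives an exact sequence
\[
M_1\to M_0\to M\to 0
\]
where $M_1$ is again a direct sum of groups $V^\vee$ with $V$ free. By Theorem~\ref{thm:key}, the map $M_1\to M_0$ is induced by a natural transformation on each summand, and hence on all of $M_1$. So $M$ is linear by Examples~\ref{ex:linear}~(iii).
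\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)] Solid complexes form a triangulated subcategory. Hence, by Proposition~\ref{prop:solidlinear}, if two terms of a short exact sequence are solid, so is the third. As $\Solid$ is closed under limits, it follows that it is closed under extensions, images and cokernels. It is closed under direct sums because linear groups are. So it is an abelian subcategory closed under all limits and colimits.

For extremally disconnected $S$, the solid group $\Z[S]^\solid$ corepresents $M\mapsto M(S)$ on $\Solid$. These groups are therefore compact projective generators, and by Theorem~\ref{thm:free} each is a product of copies of $\Z$. Conversely, let $I$ be a set, with Stone--\v{C}ech compactification $\beta I$. The group $C(\beta I)$ is free of rank at least $|I|$. Thus $\prod_I\Z$ is a retract of $\Z[\beta I]^\solid$, and is compact projective.

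Finally, consider those $X\in\Cond(\Ab)$ for which the functor $\Hom(X,-)$ on $\Solid$ is corepresented by a solid group $X^\solid$. This class contains all $\Z[S]$ and is closed under colimits, so it contains every $X$. We obtain a left adjoint that extends $\Z[S]\mapsto\Z[S]^\solid$. It preserves colimits, and a colimit-preserving functor is determined by its restriction to the full subcategory on a family of compact projective generators.
\end{proof}

The passage from groups to complexes rests on the following d\'evissage.

\begin{lemma}\label{lem:devissage} Let $N\in D^{\leq 0}(\Cond(\Ab))$ satisfy $R\Hom(N,M)=0$ for all solid groups $M$. Then $R\Hom(N,K)=0$ for every complex $K$ with solid cohomology groups.
\end{lemma}

\begin{proof} For bounded $K$, use induction on the number of nonzero cohomology groups. If $K$ is bounded below, then $\Hom(N,K[i])=\Hom(N,(\tau^{\leq i}K)[i])=0$. In general $K=R\varprojlim_n\tau^{\geq -n}K$, as one checks on extremally disconnected sets, and $R\Hom(N,-)$ commutes with derived limits.
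\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)] Let $N_S$ be the cone of $\Z[S]\to\Z[S]^\solid$, so that $K$ is solid precisely when $R\Hom(N_S,K)=0$ for all profinite $S$. Objects in the image of $\iota$ have solid cohomology groups. Complexes with solid cohomology groups are solid, by Proposition~\ref{prop:solidlinear} and Lemma~\ref{lem:devissage}.

Now let $K$ be any complex. There is a quasi-isomorphism $Q\to K$, where $Q$ is the union of subcomplexes $0=Q_{-1}\subset Q_0\subset Q_1\subset\ldots$ and each $Q_n/Q_{n-1}$ is a direct sum of shifts of groups $\Z[S]$ with $S$ extremally disconnected. To construct it, choose $Q_0\to K$ surjective on cohomology, and form $Q_{n+1}$ by attaching generators that kill the kernel of $H^\ast(Q_n)\to H^\ast(K)$. The filtration is termwise split, and $Q$ is homotopically projective, i.e.~the complex $\Hom^\bullet(Q,A)$ is acyclic whenever $A$ is, cf.~\cite{Spaltenstein}. So the left derived functor exists, and $K^{L\solid}$ is the termwise solidification $Q^\solid$.

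For every complex $K'$ of solid groups, we have $\Hom^\bullet(Q^\solid,K')=\Hom^\bullet(Q,K')$. Hence $Q^\solid$ is homotopically projective as a complex in $\Solid$, and
\[
\Hom_{D(\Solid)}(K^{L\solid},K')=\Hom_{D(\Cond(\Ab))}(K,\iota K')\ .
\]
This is the asserted adjunction. Its unit is the map $Q\to Q^\solid$.

Let $N$ be the cone of the unit. It inherits an exhaustive, termwise split filtration, whose graded pieces are direct sums of shifts of complexes $N_S$. Therefore $R\Hom(N,-)$ vanishes on solid complexes. If $K$ is solid, then so is $N$, because $Q^\solid$ is. Then $\Hom(N,N)=0$, so $N=0$ and $K\cong\iota K^{L\solid}$. This proves that the three conditions on $K$ are equivalent.

In particular, the unit is an isomorphism at $\iota K'$ for each $K'\in D(\Solid)$. By the triangle identity, the counit $(\iota K')^{L\solid}\to K'$ is then a quasi-isomorphism. So $\iota$ is fully faithful.
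\end{proof}

Two further facts, \cite[Corollary 6.1~(iii), (iv)]{Condensed}, are obtained there from the proof of the structure theorem rather than from its statement. They also follow from the present proof.

\begin{corollary}\label{cor:complements}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] One has $\mathbb R^{L\solid}=0$.
\item[{\rm (ii)}] If $K$ is a solid complex and $S$ is profinite, then $R\intHom(\Z[S]^\solid,K)\cong R\intHom(\Z[S],K)$.
\end{enumerate}
\end{corollary}

\begin{proof} We have to show that $R\Hom(\mathbb R,K)$ and $R\Hom(N_S\otimes\Z[T],K)$ vanish for solid $K$ and profinite $T$. By Lemma~\ref{lem:devissage}, we may take for $K$ a linear group $M$. For the first complex, apply Lemma~\ref{lem:telescope} to $\phi_k(x)=2^{-k}x$, $\phi_\infty=0$, with the remaining data as in Observation~\ref{obs:GB}. The second complex is $R\Hom(N_S,M^T)$, which vanishes because $M^T$ is linear by \eqref{eq:MT}.
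\end{proof}

\begin{remark} Part (ii) is the input for the solid tensor product, \cite[Theorem 6.2]{Condensed}, and it shows that $\Z_\solid$ is an analytic ring in the sense of \cite[Definition 7.4]{Condensed}. The theory of solid modules can therefore start from the argument given here, with no use of the Breen--Deligne resolution or of the cohomology of locally compact groups.
\end{remark}

\newpage

\begin{thebibliography}{Sch26}

\bibitem[CS23]{AnalyticStacks} D.~Clausen and P.~Scholze, \emph{Analytic Stacks}, lecture course, IH\'ES and Bonn, 2023--2024.

\bibitem[Fuc73]{Fuchs} L.~Fuchs, \emph{Infinite abelian groups, Vol.~II}, Academic Press, 1973.

\bibitem[Ked25]{Kedlaya} K.~S.~Kedlaya, \emph{Notes on condensed mathematics}, online lecture notes, 2025.

\bibitem[LS26]{LeStum} B.~Le Stum, \emph{$\mathbb M$-modules}, arXiv:2607.10721, 2026.

\bibitem[N\"ob68]{Noebeling} G.~N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E.~Specker}, Invent. Math. \textbf{6} (1968), 41--55.

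\bibitem[RC26]{RodriguezCamargo} J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012, 2026.

\bibitem[Sch26]{Condensed} P.~Scholze, \emph{Lectures on Condensed Mathematics} (joint work with D.~Clausen), arXiv:2605.03658, 2026.

\bibitem[Spa88]{Spaltenstein} N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\end{thebibliography}

\end{document}
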